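# An elementary counterexample to the Calderón–Zygmund inequality in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marini and Veronelli proved that for $p>n\ge2$ the $L^p$ Calderón–Zygmund inequality can fail on a complete noncompact $n$-manifold of positive sectional curvature. We give a short proof that uses only calculus and the Gauss equation. It yields a single metric on $\mathbb R^n$ for which the inequality fails for every $p>2$, the optimal range.

## 1. Introduction

A Riemannian manifold $M$ satisfies $CZ(p)$, where $1<p<\infty$, if there is a constant $C$ such that
$$
\|\operatorname{Hess}\varphi\|_{L^p}\le C\big(\|\varphi\|_{L^p}+\|\Delta\varphi\|_{L^p}\big)\qquad\text{for all }\varphi\in C_c^\infty(M).
$$

### Known results

On a complete manifold with Ricci curvature bounded below, $CZ(p)$ holds for $p=2$ (Güneysu–Pigola [GP, Theorem B]) and for $1<p<2$ (Cao–Cheng–Thalmaier [CCT, Theorem 1.1]). The first counterexamples [GP, L] had Ricci curvature unbounded from below. Under a lower curvature bound, the following is known.

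* De Philippis and Núñez-Zimbrón [DN, Corollary 1.3] showed that for $p>n$ there is no uniform Calderón–Zygmund constant on closed $n$-manifolds with $\operatorname{Sect}\ge0$ and bounded diameter.
* Marini and Veronelli [MV, Theorem B] localized that argument and proved: *for every $n\ge2$ and $p>n$ there is a complete noncompact $n$-manifold with $\operatorname{Sect}>0$ on which $CZ(p)$ fails.*
* Honda, Mari, Rimoldi and Veronelli [HMRV, §1] obtained an example for each $p>2$ with $\operatorname{Sect}\ge0$, as the product of a surface from [MV] with a closed manifold. They raised the problem of finding contractible examples for $2<p\le n$.

See [P] and [MMPV, §1] for surveys.

To my knowledge, the only existing proof of the Marini–Veronelli theorem is the original one. It approximates an Alexandrov space with a dense set of singular points by smooth manifolds and argues by contradiction. It needs Honda's convergence theory for the Poisson equation under Gromov–Hausdorff limits, uniform gradient and Morrey estimates, and the theorem of [DN] that gradients vanish at sharp points of RCD spaces.

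### What is new

**Theorem.** *For every $n\ge2$ there is a smooth complete metric on $\mathbb R^n$ with $\operatorname{Sect}>0$ for which $CZ(p)$ fails for every $p\in(2,\infty)$.*

This contains the Marini–Veronelli theorem. It also gives strictly positive curvature, on a contractible manifold, in the range $2<p\le n$, and one metric serves for all $p$.

The main contribution is the proof, which uses no limit spaces and no elliptic theory. We cut off an explicit harmonic function on a nearly flat rounded cone (§2). We insert a piece of that cone into a convex graph by a smoothed maximum (§3). We then do this at a sequence of points of a paraboloid (§4).

Several ideas come from earlier work. Conical points were identified as the obstruction in [DN]. Scattering perturbations over a paraboloid is the scheme of [MV]. Using a two-dimensional singularity to reach all $p>2$ is suggested by [HMRV]. The role of homogeneous harmonic functions in $L^p$ thresholds on cones is familiar from the Riesz transform [HQL], and the smoothed maximum is a standard device [D, Chapter I, §5]. No result from these sources is used in the proof.

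### Notation

We write $Df$ and $D^2f$ for the Euclidean gradient and Hessian. We call a smooth function $f$ *strictly convex* if $D^2f$ is positive definite everywhere. The graph of $f$ in $\mathbb R^{n+1}$ has induced metric
$$
g_f=dx^2+df\otimes df
$$
and second fundamental form $D^2f/\sqrt{1+|Df|^2}$. By the Gauss equation, $g_f$ has $\operatorname{Sect}>0$ when $f$ is strictly convex.

For each $\varepsilon>0$ fix a rounded absolute value: a smooth, even, convex function $H_\varepsilon:\mathbb R\to\mathbb R$ that is constant near $0$ and satisfies
$$
H_\varepsilon(t)=|t|\qquad\text{for }|t|\ge\varepsilon .
$$
To obtain one, integrate a smooth, odd, nondecreasing function that equals $0$ near $0$ and $1$ on $[\varepsilon,\infty)$. Note that $|H_\varepsilon'|\le1$ and $0\le H_\varepsilon(t)\le\max\{|t|,\varepsilon\}$.

Given $q>2$ and $N>0$, we look for a metric and a test function $\varphi$ such that
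$$
\sup\big(|\varphi|+|\Delta\varphi|\big)<1,\qquad \|\operatorname{Hess}\varphi\|_{L^q}>N. \tag{$*$}
$$

## 2. The rounded cone

**Lemma 1.** *Let $q>2$ and $N,c>0$. Let $B'\subset\mathbb R^n$ be an open ball centred at $0$ of radius at most $1$. There are a strictly convex function $h$ on $\mathbb R^n$ and a function $\varphi\in C_c^\infty(B')$ such that $(*)$ holds in the metric $g_h$, and*
$$
0\le h<c,\qquad |Dh|<1\qquad\text{on }\{|x|\le1\}.
$$

*Proof.* Write $x=(r\cos\theta,r\sin\theta,y)$ with $y\in\mathbb R^{n-2}$. If $n=2$, omit $y$ throughout. Since $q>2$, we can fix $0<a<\min\{c,1\}$ so small that $\alpha=\sqrt{1+a^2}>1$ satisfies
$$
(2-\alpha)q>2. \tag{1}
$$

**The metric.** For $0<\varepsilon<1$ put $h_\varepsilon(x)=aH_\varepsilon(r)$. This function is smooth and convex. On $\{|x|\le1\}$ it satisfies $0\le h_\varepsilon\le a$ and $|Dh_\varepsilon|\le a$. Its graph metric is
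$$
g_{h_\varepsilon}=w(r)^2dr^2+r^2d\theta^2+dy^2,\qquad w=\sqrt{1+a^2(H_\varepsilon')^2}.
$$
Here $w=1$ near $r=0$, and $w=\alpha$ for $r\ge\varepsilon$.

**A harmonic function.** In the variable $s=\int_1^r w(t)\,dt/t$, the metric is $r^2(ds^2+d\theta^2)+dy^2$. Hence
$$
\Delta=r^{-2}(\partial_s^2+\partial_\theta^2)+\Delta_y ,
$$
and $u=e^s\cos\theta$ is harmonic for $r>0$. Near $r=0$ the metric is Euclidean and $u$ is a constant multiple of $x_1$. So $u$ is smooth and harmonic on all of $\mathbb R^n$. Moreover,
$$
|u|\le1\quad\text{for }r\le1,\qquad\qquad u=r^\alpha\cos\theta\quad\text{for }r\ge\varepsilon .
$$

**The Laplacian stays bounded after cutting off.** Let $3\rho$ be the radius of $B'$. Fix a smooth function $\eta$ equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Put $\chi=\eta(r)\eta(|y|)\in C_c^\infty(B')$, and let $\varepsilon<\rho$.

On $\{r\ge\rho\}$, neither the metric nor $\chi u$ depends on $\varepsilon$. On $\{r<\rho\}$, the cutoff depends only on $y$, so $\Delta(\chi u)=u\,\Delta_y\chi$, and $|u|\le1$ there. Therefore
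$$
\sup\big(|\chi u|+|\Delta(\chi u)|\big)<A \tag{2}
$$
for a constant $A$ independent of $\varepsilon$.

**The Hessian blows up.** On $\{\varepsilon<r<\rho,\ |y|<\rho\}$ we have $\chi u=r^\alpha\cos\theta$. The $r$-lines in this region are straight segments in $\mathbb R^{n+1}$, hence geodesics, with arclength parameter $\alpha r$. Thus
$$
|\operatorname{Hess}(\chi u)|\ \ge\ \alpha^{-2}\,|\partial_r^2u|\ =\ \frac{\alpha-1}{\alpha}\,r^{\alpha-2}|\cos\theta| .
$$
The volume element there is $\alpha r\,dr\,d\theta\,dy$. So, with $b>0$ independent of $\varepsilon$,
$$
\|\operatorname{Hess}(\chi u)\|_{L^q}^q\ \ge\ b\int_\varepsilon^\rho r^{\,1-(2-\alpha)q}\,dr .
$$
By (1), the integral tends to $\infty$ as $\varepsilon\to0$. In view of (2), we can fix $\varepsilon$ so small that $\varphi=\chi u/A$ satisfies $(*)$ in the metric $g_{h_\varepsilon}$.

**Strict convexity.** Keep $\varepsilon$ and $\varphi$ fixed and put $h=h_\varepsilon+\delta|x|^2$, which is strictly convex for $\delta>0$. In the metric $g_h$, the functions $\Delta\varphi$ and $|\operatorname{Hess}\varphi|$ and the volume density are continuous in $(x,\delta)$. Since $\varphi$ has compact support, the strict inequalities $(*)$ persist for small $\delta>0$. The required bounds on $h$ hold once $a+2\delta<\min\{c,1\}$. ∎

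## 3. Inserting the cone into a convex graph

**Lemma 2.** *Let $q>2$ and $N>0$. Let $B\subset\mathbb R^n$ be an open ball centred at $0$ of radius at most $1$. Let $f$ be strictly convex on $\overline B$, with $f(0)=0$, $Df(0)=0$ and $|Df|\le1$. Then there are a strictly convex function $\tilde f$ on $\overline B$ and a function $\varphi\in C_c^\infty(B)$ such that $\tilde f=f$ near $\partial B$, $|D\tilde f|\le1$, and $(*)$ holds in the metric $g_{\tilde f}$.*

*Proof.* Since $f>0$ away from $0$, we can choose $c>0$ with $f>4c$ on $\partial B$. Next choose a ball $B'\subset B$ centred at $0$ on which $f<c$. Take $h$ and $\varphi$ from Lemma 1 and put $k=h+2c$, so that $2c\le k<3c$ on $\overline B$. Define the smoothed maximum
$$
\tilde f=\tfrac12\big(f+k+H_c(f-k)\big).
$$

Near $\partial B$ we have $f-k>c$, so $\tilde f=f$. On $B'$ we have $f-k<-c$, so $\tilde f=k$ and $g_{\tilde f}=g_h$. As $\varphi$ is supported in $B'$, it satisfies $(*)$ in the metric $g_{\tilde f}$.

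Finally, put $\lambda=\frac12\big(1+H_c'(f-k)\big)\in[0,1]$. Then
$$
D\tilde f=\lambda\,Df+(1-\lambda)\,Dk,
$$
$$
D^2\tilde f=\lambda\,D^2f+(1-\lambda)\,D^2k+\tfrac12H_c''(f-k)\;d(f-k)\otimes d(f-k).
$$
The first formula gives $|D\tilde f|\le1$. Since $H_c''\ge0$, the second shows that $D^2\tilde f$ is positive definite. ∎

## 4. Proof of the Theorem

Let $M=\{(x,|x|^2):x\in\mathbb R^n\}$ be the paraboloid, with its induced metric $g_0$. It is complete and diffeomorphic to $\mathbb R^n$. Its second fundamental form with respect to the inner normal is positive definite.

Choose points $z_1,z_2,\ldots\in M$ at mutual Euclidean distance at least $3$. Near $z_j$, write $M$ as a graph over its tangent hyperplane, with origin $z_j$ and height measured along the inner normal. The graphing function $f_j$ satisfies the hypotheses of Lemma 2 on a sufficiently small ball $B_j$, which we take of radius at most $1/4$. This identifies a neighbourhood $(U_j,g_0)$ of $z_j$ with $(B_j,g_{f_j})$. Each $U_j$ lies within Euclidean distance $1$ of $z_j$, so the $U_j$ are disjoint and form a locally finite family.

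Apply Lemma 2 to $f_j$ with $q=q_j=2+1/j$ and $N=4^j$, obtaining $\tilde f_j$ and $\varphi_j\in C_c^\infty(U_j)$. Define
$$
g=g_{\tilde f_j}\ \text{ on each }U_j,\qquad g=g_0\ \text{ elsewhere}.
$$
The metric $g$ is smooth because $\tilde f_j=f_j$ near $\partial B_j$. It has $\operatorname{Sect}>0$ because it is locally the graph metric of a strictly convex function. On $U_j$, the bound $|Df_j|\le1$ gives $g\ge dx^2\ge\frac12g_0$. Hence $g\ge\frac12g_0$ on all of $M$, and $g$ is complete.

Since $|D\tilde f_j|\le1$, we have $\operatorname{vol}_g(U_j)\le\sqrt2\,|B_j|\le1$. Now let $p>2$. For all large $j$ we have $q_j\le p$, so $(*)$ and Hölder's inequality give
$$
\|\varphi_j\|_{L^p}+\|\Delta\varphi_j\|_{L^p}\le2,
\qquad
\|\operatorname{Hess}\varphi_j\|_{L^p}\ge\|\operatorname{Hess}\varphi_j\|_{L^{q_j}}>4^j. \tag{3}
$$
Therefore $CZ(p)$ fails on $(M,g)$. ∎

## 5. Consequences

**The range is optimal.** By the results of [GP] and [CCT] stated in §1, our manifold satisfies $CZ(p)$ for $1<p\le2$. It therefore satisfies $CZ(p)$ exactly in that range.

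**Sobolev spaces.** The locally finite sum $F=\sum_j2^{-j}\varphi_j$ is smooth. By $(*)$ and the volume bound, $F$ and $\Delta F$ belong to $L^p$ for every $1\le p\le\infty$. For $2<p<\infty$, the disjointness of the supports and (3) give $\|\operatorname{Hess}F\|_{L^p}>2^j$ for all large $j$, so $\operatorname{Hess}F\notin L^p$. Hence
$$
W^{2,p}(M)\subsetneq\{v\in L^p(M):\Delta v\in L^p(M)\}\qquad\text{for every }p\in(2,\infty).
$$
This extends the corresponding corollary of [MV] from $p>n$ to $p>2$.

**Closed manifolds.** Apply Lemma 2, with $q=2+1/j$ and $N=4^j$, to one fixed small patch of the round sphere $(S^n,g_{\rm rd})$. This gives metrics $g_j$ with $\operatorname{Sect}>0$ and $\frac12g_{\rm rd}\le g_j\le2g_{\rm rd}$. As in (3), their best constants in $CZ(p)$ tend to infinity for every $p>2$. This is an elementary proof that no uniform constant exists under a lower sectional curvature bound and a diameter bound; compare [DN, Corollary 1.3] and [HMRV, §1].

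## References

[CCT] J. Cao, L.-J. Cheng, A. Thalmaier, *Hessian heat kernel estimates and Calderón–Zygmund inequalities on complete Riemannian manifolds*, arXiv:2108.13058.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Institut Fourier, Grenoble.

[DN] G. De Philippis, J. Núñez-Zimbrón, *The behavior of harmonic functions at singular points of RCD spaces*, arXiv:1909.05220.

[GP] B. Güneysu, S. Pigola, *The Calderón–Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds*, Adv. Math. 281 (2015), 353–393.

[HMRV] S. Honda, L. Mari, M. Rimoldi, G. Veronelli, *Density and non-density of $C_c^\infty\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds*, arXiv:2011.14630.

[HQL] H.-Q. Li, *La transformation de Riesz sur les variétés coniques*, J. Funct. Anal. 168 (1999), 145–238.

[L] S. Li, *Counterexamples to the $L^p$-Calderón–Zygmund estimate on open manifolds*, arXiv:1902.10913.

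[MMPV] L. Marini, S. Meda, S. Pigola, G. Veronelli, *$L^p$ gradient estimates and Calderón–Zygmund inequalities under Ricci lower bounds*, Rev. Mat. Iberoam. 40 (2024), 803–826.

[MV] L. Marini, G. Veronelli, *The $L^p$-Calderón–Zygmund inequality on non-compact manifolds of positive curvature*, arXiv:2011.13025.

[P] S. Pigola, *Global Calderón–Zygmund inequalities on complete Riemannian manifolds*, Sémin. Théor. Spectr. Géom. 36 (2019–2021), 127–189.
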